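\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of H\"older continuity of the Lyapunov exponent]
{A short proof of H\"older continuity of the Lyapunov exponent for quasi-periodic Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_x$ be a one-frequency Jacobi operator with analytic coefficients, whose off-diagonal coefficient may have zeros. Tao \cite{T} proved that for strongly Diophantine frequencies the Lyapunov exponent is H\"older continuous near each energy where it is positive, with an exponent independent of that energy. We give a short, self-contained proof, valid for all frequencies with $\|n\omega\|^{1/n}\to1$. It uses neither the avalanche principle nor a large deviation theorem. As in \cite{GS1,HS}, we estimate the Green's function at complex energies. We do so by factoring one trigonometric polynomial and expanding in partial fractions.
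\end{abstract}

\maketitle

\section{Introduction}

Let $a,b$ be real-valued analytic functions on $\TT=\IR/\mathbb{Z}$ with $b\not\equiv0$, and let $\omega$ be irrational. Write $a_j=a(x+j\omega)$ and $b_j=b(x+j\omega)$. The operator studied here acts on $l^2(\mathbb{Z})$ by
\[
(H_x\phi)(j)=-b_{j+1}\phi(j+1)-b_j\phi(j-1)+a_j\phi(j).
\]
Its norm is at most $R:=\|a\|_\infty+2\|b\|_\infty$. For $z\in\IC$ put
\[
B(x,z)=\begin{pmatrix}a(x)-z&-b(x)\\ b(x+\omega)&0\end{pmatrix},\qquad
T_N(x,z)=B(x+(N-1)\omega,z)\cdots B(x,z),
\]
\[
J_N(z)=\frac1N\int_\TT\log\|T_N(x,z)\|\,dx,\qquad D=\int_\TT\log|b(x)|\,dx>-\infty .
\]
Since $\|T_N\|^2\ge|\det T_N|=\prod_{j=0}^{N-1}|b_jb_{j+1}|$, we have $J_N\ge D$. By subadditivity,
\[
J(z):=\lim_{N\to\infty}J_N(z)=\inf_{N\ge1}J_N(z)
\]
exists. The transfer matrix $T_N/(b_1\cdots b_N)$ and its unimodular normalization both have Lyapunov exponent
\[
L(z)=J(z)-D\ge0 .
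\]

Our only assumption on the frequency is
\begin{equation}\label{freq}
\lim_{n\to\infty}\|n\omega\|^{1/n}=1,
\end{equation}
where $\|n\omega\|$ is the distance from $n\omega$ to $\mathbb{Z}$. This follows from the condition $\|n\omega\|\ge C_\omega n^{-1}(\log n)^{-\alpha}$ imposed in \cite{T}. So the following statement contains the main theorem of that paper.

\begin{theorem}\label{main}
There is $\beta=\beta(a,b)>0$ with the following property. If $\omega$ satisfies \eqref{freq}, $E_0\in\IR$ and $L(E_0)>0$, then there is $\rho_0=\rho_0(a,b,\omega,E_0)>0$ such that
\[
|L(E)-L(E')|=|J(E)-J(E')|<|E-E'|^\beta
\]
for all distinct $E,E'\in(E_0-\rho_0,E_0+\rho_0)$.
\end{theorem}

By compactness, $L$ is then $\beta$-H\"older on every compact interval on which it is positive.

\begin{remark}
\begin{enumerate}
\item For $b\equiv1$, H\"older continuity is due to Goldstein and Schlag \cite{GS}, who combined a large deviation theorem with the avalanche principle. The proof in \cite{T} uses this scheme as refined in \cite{BJ}. So do \cite{YZ,HZ}, which treat $b\equiv1$ under conditions weaker than \eqref{freq}.

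\item The closest argument to ours is that of Han and Schlag \cite{HS}, again for $b\equiv1$. Following \cite{GS1}, they bound the Green's function at $E+i\eta$ by Cramer's rule on a box of size comparable to $\log(1/\eta)$, and they do not apply the avalanche principle. We borrow this step in Lemma \ref{green}. Most of \cite{HS} is spent on a large deviation theorem, proved from the Riesz representation, Fourier decay and continued fractions. The sharper exponents of \cite{GS1,TV,HS1} need, in addition, local counts of zeros of determinants.

\item We shorten the argument in two places. First, a large value of the Green's function at one phase makes a single matrix $T_N$ small along a whole stretch of the orbit. The elementary Theorem \ref{moment} then bounds a fractional moment of the Green's function directly. We never invert $T_N$ or divide by $b$, so the zeros of $b$ need no attention. Second, the lower bound for $L$ near $E_0$, which usually comes from the avalanche principle or from a continuity theorem such as that of \cite{BJ}, is obtained by following a path in the upper half-plane.
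\end{enumerate}
\end{remark}

We write $e(x)=e^{2\pi ix}$ and $\lambda=e(\omega)$. Constants $C$ may change from line to line. They may depend on $a,b,\omega,E_0$ and the fixed parameters $\eps,t$, but not on $x$, $z$, the lengths of products or the degrees of polynomials.

\section{Negative moment theorem}

We start with the standard uniform upper bound (compare Furman \cite{F}).

\begin{lemma}\label{upper}
Let $E_0\in\IR$ and $\eps>0$. There are $C$ and $r\in(0,1)$ such that for all $x\in\TT$, $N\ge0$ and $|z-E_0|\le r$,
\[
\|T_N(x,z)\|\le Ce^{N(J(E_0)+\eps)},\qquad |b_0\cdots b_{N-1}|\le Ce^{N(D+\eps)} .
\]
\end{lemma}

\begin{proof}
Choose $m$ with $J_m(E_0)<J(E_0)+\eps$. By monotone convergence there is $\delta>0$ such that the continuous function $\varphi=\log(\|T_m(\cdot,E_0)\|+\delta)$ has integral less than $m(J(E_0)+\eps)$. For $z$ near $E_0$ we have $\log\|T_m(x,z)\|\le\varphi(x)$ for all $x$. Birkhoff averages of a continuous function under an irrational rotation converge uniformly. Hence, for all $q\ge0$,
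\[
\log\|T_{qm}(x,z)\|\le\sum_{j=0}^{q-1}\varphi(x+jm\omega)\le qm(J(E_0)+\eps)+C .
\]
For general $N$, the fewer than $m$ remaining factors only change the constant. The same argument applies with the scalar $b$ in place of $B$.
\end{proof}

Condition \eqref{freq} is used only in the next lemma. The lemma and its proof are due to Hardy and Littlewood \cite{HL}.

\begin{lemma}\label{sudler}
Let $c_0=1$ and $c_k=\prod_{j=1}^k(1-\lambda^j)^{-1}$. Then $\limsup_{k\to\infty}|c_k|^{1/k}\le1$.
\end{lemma}

\begin{proof}
By \eqref{freq}, the function
\[
\Phi(w)=\exp\sum_{j\ge1}\frac{w^j}{j(1-\lambda^j)}
\]
is holomorphic for $|w|<1$. It satisfies $\Phi(0)=1$ and $\Phi(\lambda w)=(1-w)\Phi(w)$. Comparing coefficients gives $\Phi(w)=\sum_k c_kw^k$.
\end{proof}

\begin{theorem}\label{moment}
Let $0<t<1$ and $\eps>0$. There is $C=C(\omega,t,\eps)$ such that, for all $K,m\ge1$ and every trigonometric polynomial $P>0$ of degree at most $m$ with $\int_\TT\log P\,dx\ge0$,
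\[
\int_\TT\prod_{k=0}^{K-1}P(x+k\omega)^{-t/(2m)}\,dx\le Ce^{\eps K}.
\]
\end{theorem}

\begin{proof}
The polynomial $\Pi(w)=\prod_{k=0}^{K-1}(1-\lambda^kw)$ has simple zeros, so
\[
\frac1{\Pi(w)}=\sum_{k=0}^{K-1}\frac{A_k}{1-\lambda^kw},\qquad
|A_k|=\prod_{j\ne k}|1-\lambda^{j-k}|^{-1}=|c_kc_{K-1-k}| .
\]
By Lemma \ref{sudler}, $|A_k|\le Ce^{\eps K/2}$. For real $u$ we have $|1-ue(x)|=|e(-x)-u|\ge|\sin2\pi x|$. Translating $x$ in each term, we obtain for every $\zeta\in\IC$
\begin{equation}\label{onezero}
\int_\TT|\Pi(\zeta e(x))|^{-t}dx\le\sum_{k=0}^{K-1}|A_k|^t\int_\TT|\sin2\pi x|^{-t}dx\le Ce^{\eps K}.
\end{equation}
The Fej\'er--Riesz factorization of a positive trigonometric polynomial reads
\[
P(x)=c\prod_{j=1}^m|1-\zeta_je(x)|^2,\qquad c>0,\quad|\zeta_j|<1,
\]
where some $\zeta_j$ may vanish. Here $\log c=\int_\TT\log P\,dx\ge0$. By the inequality between the geometric and arithmetic means,
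\[
\prod_{k=0}^{K-1}P(x+k\omega)^{-t/(2m)}\le\prod_{j=1}^m|\Pi(\zeta_je(x))|^{-t/m}
\le\frac1m\sum_{j=1}^m|\Pi(\zeta_je(x))|^{-t}.
\]
Now integrate and use \eqref{onezero}.
\end{proof}

\begin{remark}
Averaging over the zeros is the polynomial version of the use of Jensen's inequality for the Riesz measure in \cite[Section 3]{GS}. The principle that a polynomial cannot be too small along an orbit goes back to Jitomirskaya's Lagrange interpolation argument \cite{J}; see also the counting of shifted zeros in \cite{GS1,HS1}. Below we also truncate a Fourier series, as in \cite{BG}, and use fractional moments of the Green's function, a device of Aizenman and Molchanov \cite{AM}.
\end{remark}

\section{Using the Green's function}

For $z=E+i\eta$ with $\eta>0$, let $g(x,z)$ be the $(0,0)$ entry of $(H_x-z)^{-1}$. Then $|g|\le1/\eta$, and the $(k,k)$ entry is $g(x+k\omega,z)$.

For an interval $I\subset\mathbb{Z}$, let $H_I$ be the restriction of $H_x$ to $I$. Put $f_I=\det(H_I-z)$, with $f_\emptyset=1$. The three-term recursion for these determinants gives, for $N\ge2$,
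\begin{equation}\label{entries}
T_N(x,z)=\begin{pmatrix}f_{[0,N-1]}&-b_0f_{[1,N-1]}\\ b_Nf_{[0,N-2]}&-b_0b_Nf_{[1,N-2]}\end{pmatrix}.
\end{equation}
By Cramer's rule, for $l\le j\le k\le l'$, the symmetric matrix $(H_{[l,l']}-z)^{-1}$ has entries
\begin{equation}\label{cramer}
(H_{[l,l']}-z)^{-1}(j,k)=\frac{f_{[l,j-1]}\;b_{j+1}\cdots b_k\;f_{[k+1,l']}}{f_{[l,l']}} .
\end{equation}

Let $\nu$ be the average over $x$ of the spectral measure of $H_x$ for the vector $\delta_0$. It is a probability measure on $[-R,R]$. The next lemma is the Thouless formula. We include the usual proof (see \cite{CS}) to show that zeros of $b$ do no harm.

\begin{lemma}\label{thouless}
For every $z\in\IC$, $J(z)=\int\log|\xi-z|\,d\nu(\xi)$. Consequently $J$ is harmonic outside $[-R,R]$, $J(E+i\eta)$ decreases to $J(E)$ as $\eta\downarrow0$, and
\begin{equation}\label{grad}
|\nabla J(z)|=\Big|\int\frac{d\nu(\xi)}{\xi-z}\Big|\le\int_\TT|g(x,z)|\,dx\qquad(\Im z>0).
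\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_N$ be the average over $x$ of the normalized eigenvalue counting measure of $H_{[0,N-1]}$. The $(k,k)$ entries of $H_{[0,N-1]}^p$ and $H_x^p$ agree for $p\le k<N-p$. So the moments of $\nu_N$ converge to those of $\nu$, and $\nu_N\to\nu$ weakly on $[-R,R]$.

Fix $z\notin\IR$. By \eqref{cramer}, removing an endpoint from $I$ multiplies $f_I$ by an entry of $(H_I-z)^{-1}$, which has modulus at most $1/|\Im z|$. By \eqref{entries}, the ratio $\|T_N\|/|f_{[0,N-1]}|$ therefore lies between $1$ and a bound independent of $N$ and $x$. Hence
\[
J(z)=\lim_{N\to\infty}\int\log|\xi-z|\,d\nu_N(\xi)=\int\log|\xi-z|\,d\nu(\xi).
\]
The right side is subharmonic on $\IC$. So is $J$, as the decreasing limit of the subharmonic functions $J_{2^j}\ge D$. Subharmonic functions that agree almost everywhere agree everywhere, so the formula holds on $\IR$ too. The consequences follow by monotone convergence and differentiation under the integral.
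\end{proof}

From now on we fix $E_0\in[-R,R]$ with $L_0:=L(E_0)>0$, and write $J_0=J(E_0)=L_0+D$.

\begin{lemma}\label{green}
Let $\eps>0$ and let $r$ be as in Lemma \ref{upper}. Suppose that $|z-E_0|\le r$, $n\ge1$ and $\eta=\Im z\ge e^{-nL_0}$. Then for all $x\in\TT$ and $n\le k<N-n$,
\[
|g(x+k\omega,z)|\,\|T_N(x,z)\|\le Ce^{N(J_0+\eps)} .
\]
\end{lemma}

\begin{proof}
Let $\psi=(H_x-z)^{-1}\delta_k$, so that $\psi(k)=g(x+k\omega,z)$ and $\|\psi\|\le1/\eta$. Take $l\in\{0,1\}$ and $l'\in\{N-2,N-1\}$. The restriction of $\psi$ to $[l,l']$ solves
\[
(H_{[l,l']}-z)\psi=\delta_k+b_l\psi(l-1)\delta_l+b_{l'+1}\psi(l'+1)\delta_{l'} .
\]
By \eqref{cramer},
\begin{align*}
f_{[l,l']}\,\psi(k)={}&f_{[l,k-1]}f_{[k+1,l']}+\psi(l-1)\,b_l\cdots b_k\,f_{[k+1,l']}\\
&+\psi(l'+1)\,f_{[l,k-1]}\,b_{k+1}\cdots b_{l'+1}.
\end{align*}
Each $f_I$ is the upper left entry of a shift of $T_{|I|}$, so Lemma \ref{upper} gives $|f_I|\le Ce^{|I|(J_0+\eps)}$. Each of the two products of $b$'s has some number $p\ge n$ of factors. By the same lemma its modulus is at most
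\[
Ce^{p(D+\eps)}=Ce^{-pL_0}e^{p(J_0+\eps)}\le C\eta\,e^{p(J_0+\eps)} .
\]
The factor $\eta$ cancels the bound $1/\eta$ for $\psi$. In each of the three terms the lengths add up to a number between $N-3$ and $N$. Thus $|f_{[l,l']}\psi(k)|\le Ce^{N(J_0+\eps)}$ for all four choices of $l,l'$, and \eqref{entries} finishes the proof.
\end{proof}

We now fix the exponent. Choose $\sigma>0$ such that $a,b$ are holomorphic near the strip $|\Im x|\le\sigma$. On this strip, and for $|z|\le R+1$, we have $\|B(x,z)\|\le\Gamma$ with $\Gamma=\Gamma(a,b)$. Choose an integer $d\ge1$ with
\begin{equation}\label{degree}
e^{2\pi\sigma d}\ge(\Gamma e^{-D})^6,\qquad\text{and put}\qquad s=\frac1{2d},\quad\gamma=\frac s2 .
\end{equation}
These numbers depend only on $a$ and $b$.

\begin{prop}\label{key}
Let $\eps=sL_0/8$ and let $r$ be as in Lemma \ref{upper}. There is $C_0$ such that
\begin{equation}\label{gradbound}
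|\nabla J(z)|\le C_0\,\eta^{\gamma-1}
\end{equation}
whenever $|z-E_0|\le r$, $\eta=\Im z>0$ and $J(z)\ge J_0-\eps$.
\end{prop}

\begin{proof}
Let $n=\lceil L_0^{-1}\log(1/\eta)\rceil\ge1$, so that $1/\eta\le e^{nL_0}\le C/\eta$. Put
\[
F(x)=e^{-6n(J_0-\eps)}\sum_{i,j=1}^2T_{3n}(x,z)_{ij}\,T_{3n}(x,\bar z)_{ij}.
\]
For real $x$ the sum is the squared Hilbert--Schmidt norm of $T_{3n}(x,z)$, which lies between $\|T_{3n}\|^2$ and $2\|T_{3n}\|^2$. Since $J_{3n}(z)\ge J(z)\ge J_0-\eps$, this fact and Lemma \ref{green} give
\begin{equation}\label{two}
\int_\TT\log F\,dx\ge0,\qquad |g(x+k\omega,z)|^2F(x)\le Ce^{12n\eps}\quad(n\le k<2n).
\end{equation}

Next we replace $F$ by a trigonometric polynomial. The function $F$ is holomorphic on the strip $|\Im x|\le\sigma$. There, by \eqref{degree} and $6(L_0-\eps)\ge2L_0$,
\[
|F|\le4(\Gamma e^{-D})^{6n}e^{-6n(L_0-\eps)}\le4e^{2\pi\sigma dn}\eta^2 .
\]
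Its Fourier coefficients therefore satisfy $|\hat F(j)|\le4\eta^2e^{-2\pi\sigma(|j|-dn)}$. Hence $\sum_{|j|>dn}|\hat F(j)|<C_1\eta^2$ with $C_1=C_1(\sigma)$. The real trigonometric polynomial
\[
P(x)=C_1\eta^2+\sum_{|j|\le dn}\hat F(j)e(jx)
\]
thus satisfies $0\le F<P<F+2C_1\eta^2$ on $\TT$. Since $\eta|g|\le1$, both statements in \eqref{two} remain true with $P$ in place of $F$.

In the second statement replace $x$ by $x-k\omega$, raise to the power $s/(2n)=1/(4dn)$, and multiply over the $n$ values of $k$. This gives
\[
|g(x,z)|^s\le Ce^{6sn\eps}\prod_{k=n}^{2n-1}P(x-k\omega)^{-1/(4dn)} .
\]
After a translation of $x$, Theorem \ref{moment} applies with $K=n$, $m=dn$ and $t=1/2$. As $s\le1/2$, we obtain
\[
\int_\TT|g(x,z)|^sdx\le Ce^{4n\eps}=Ce^{nL_0s/2}\le C\eta^{-s/2}.
\]
Finally $|g|\le\eta^{s-1}|g|^s$, so \eqref{grad} yields $|\nabla J(z)|\le C\eta^{s/2-1}$.
\end{proof}

\section{Proof of the main theorem}

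\begin{proof}[Proof of Theorem \ref{main}]
Take $\beta=\gamma/2=1/(8d)$. If $|E_0|>R$, then $J$ is smooth near $E_0$ by Lemma \ref{thouless}, and the claim is immediate because $\beta<1$. So let $|E_0|\le R$, and take $\eps,r,C_0$ from Proposition \ref{key}. Choose $0<\rho\le r/2$ such that
\[
C_0(1+1/\gamma)\rho^\gamma<\eps .
\]

We claim that $J>J_0-\eps$ on the rectangle
\[
Q=\{E+i\eta:\ |E-E_0|\le\rho,\ 0<\eta\le\rho\}.
\]
Given $E+i\eta\in Q$, follow the path that runs horizontally from $E_0+i\rho$ to $E+i\rho$ and then down to $E+i\eta$. By Lemma \ref{thouless}, $J$ is smooth along the path and $J\ge J_0$ at its starting point. Suppose that $J$ reaches the value $J_0-\eps$. Up to the first point where this happens, \eqref{gradbound} is valid. So up to that point $J$ has changed by at most
\[
C_0\rho^{\gamma-1}\cdot\rho+C_0\int_0^\rho y^{\gamma-1}dy=C_0(1+1/\gamma)\rho^\gamma<\eps,
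\]
a contradiction. This proves the claim, and hence \eqref{gradbound} holds on all of $Q$.

Now let $E,E'$ be distinct points of $(E_0-\rho/2,E_0+\rho/2)$, and put $h=|E-E'|<\rho$. Integrate \eqref{gradbound} along the three segments joining $E$, $E+ih$, $E'+ih$ and $E'$. At the two real endpoints $J$ equals its vertical limit, by Lemma \ref{thouless}. We get
\[
|J(E)-J(E')|\le C_0(1+2/\gamma)\,h^\gamma .
\]
Choose $0<\rho_0\le\rho/2$ with $C_0(1+2/\gamma)(2\rho_0)^{\gamma-\beta}<1$. For $E,E'\in(E_0-\rho_0,E_0+\rho_0)$ the right side is then less than $h^\beta$. Since $L=J-D$, the theorem is proved.
\end{proof}

\end{document}
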